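\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The pullback theorem and quantum joins]{The exact range of the pullback theorem for associated
noncommutative vector bundles,\\ and the triviality of quantum joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Hajac--Maszczyk pullback theorem on associated
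noncommutative vector bundles. The condition requires nothing of the coalgebra or of the target algebra,
and yields the theorem for fibers of any dimension. It holds for all principal extensions and for some
non-principal ones, but the theorem fails for flat Hopf--Galois extensions in general.
We then turn to the application to iterated equivariant joins. We prove that they are non-trivial principal
bundles for every non-trivial compact matrix quantum group admitting a character. Finally, we construct a
non-trivial compact quantum group all of whose iterated joins are trivial. This disproves the conjecture that
non-trivial compact quantum groups are never contractible.
\end{abstract}
\maketitle
\tableofcontents

\noindent
A pullback formula allows one to test a bundle over a complicated space on a simple one. Hajac and
Maszczyk~\cite{hm} proved such a formula for vector bundles associated with quantum principal bundles, and used
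it to show that the iterated joins of $SU_q(2)$ are non-trivial. Here we find the precise hypothesis of their
formula, and examine how far its application to joins can be extended.

Let us first recall the classical picture. A vector bundle associated with a compact principal $G$-bundle is
a direct summand of a trivial bundle. On the total space, this is expressed by two equivariant matrix-valued
functions $X$ and $Y$ such that $XY=1$. They can be composed with any equivariant map, which explains why
associating commutes with pulling back. As for joins, the principal bundle $G*G$ is trivial if and only if $G$
is contractible, and a contractible compact group is trivial~\cite{hof}. Hence no iterated join
$G*\dots*G$ of a non-trivial compact group is a trivial bundle.

In the noncommutative setting, a coalgebra $\C$ coacts on algebras $\A$ and $\A'$ with invariant subalgebras
$\B$ and $\B'$, and an equivariant homomorphism $\A\to\A'$ induces a map
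\begin{equation}\label{pull}
\B'\otimes_\B(\A\Box^\C V)\longrightarrow \A'\Box^\C V
\end{equation}
for every left $\C$-comodule $V$. The main theorem of \cite{hm} identifies these two modules when $\A$ and $\A'$
are principal and $\dim V<\infty$. A variant \cite[Theorem~1.3]{hm} allows any $V$, but needs a cosemisimple
coalgebra and a faithfully flat target. We call the noncommutative counterpart of the pair $(X,Y)$ a
\emph{frame} (Definition~\ref{frame}), and work with entwined algebras, which include both comodule algebras and
coaugmented coalgebra-Galois extensions. Our main theorem is:

\medskip\noindent{\bf Theorem 0.1.} \emph{Let $\A$ be an entwined algebra, and let $\dim V<\infty$.
The natural map $M^{\co}\otimes_\B(\A\Box^\C V)\to M\Box^\C V$ is bijective for all entwined modules $M$
\emph{if and only if} $V$ admits a frame in~$\A$. In this case, $\A\Box^\C V$ is finitely generated projective and
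\eqref{pull} is bijective for every morphism $\A\to\A'$. For comodule algebras, this conclusion is itself
equivalent to the existence of a frame. If all finite-dimensional comodules admit frames, which is so when
$\A$ is principal, then \eqref{pull} is bijective for comodules of any dimension.}

\medskip
The sufficiency of a frame is a dual-basis argument, in the spirit of the Chern--Galois idempotents
of~\cite{chg}. For principal comodule algebras, the bijectivity of \eqref{pull} also follows from Schneider's
structure theorem~\cite{sch}. Related isomorphisms under flatness assumptions appear in~\cite{brz}, and
pullbacks of the principal bundles themselves are studied in~\cite{dm}. Our contribution is the exact
criterion, together with Examples \ref{sl2} and~\ref{sl3}. They show that principality is not necessary, and
that a flat Galois extension is not sufficient.

Next, let $(H,\Delta)$ be a non-trivial compact quantum group. It was conjectured in \cite{dhh} and
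\cite[Conjecture~2.3 and Section~3]{bdh} that $H$ is \emph{not contractible}, meaning that there is no equivariant
*-homomorphism from $H$ to the join $H\circledast H$. This is the case $A=H$ of the two noncommutative
Borsuk--Ulam-type conjectures of~\cite{bdh}, which forbid equivariant maps $A\to A\circledast H$ (type~1) and
$H\to A\circledast H$ (type~2). D\k{a}browski, Hajac and Neshveyev \cite{dhn} proved non-contractibility for finite
quantum groups, for quantum groups with a non-trivial torsion character, and for certain quantum groups with a
representation of non-trivial $K_1$-class. They also conjectured that the type~2 statement holds whenever $A$
admits a character \cite[Conjecture~3.1]{dhn}. Counterexamples to type~2 were found by Chirvasitu and
Passer~\cite{cp1}, and to type~1 by Chirvasitu and A.~D\k{a}browski~\cite{cd}. They use classical groups, so
they leave the case $A=H$ untouched. We prove:

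\medskip\noindent{\bf Theorem 0.2.} \emph{
\begin{enumerate}
\item[(1)] If a non-trivial compact matrix quantum group $(H,\Delta)$ acts on a unital C*-algebra $A$ admitting a
character, then there is no equivariant *-homomorphism $H\to A\circledast H$.
\item[(2)] There is a non-trivial countable torsion-free group $\Gamma$ such that $H=C^*_r(\Gamma)$ admits an
equivariant *-homomorphism $H\to H\circledast H$. Consequently, all iterated joins of $H$ are trivializable, and
all modules associated with them are free.
\end{enumerate}}

\medskip
Part (1) extends \cite[Corollary~2.7]{hm} from $SU_q(2)$ to all compact matrix quantum groups with a character,
and proves \cite[Conjecture~3.1]{dhn} for all compact matrix quantum groups. Part (2) disproves the
non-contractibility conjecture. The closest earlier result is due to Chirvasitu and Passer \cite[Section~3]{cp2}:
for suitable perfect groups, each spectral subspace of each iterated join contains a unitary. The difficulty in
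(2) is to choose such unitaries \emph{multiplicatively}.

The quantum group in (2) has no character and is not a matrix quantum group. We do not decide
non-contractibility in general for quantum groups satisfying only one of these two hypotheses.

\section{Pushing forward modules associated with entwined algebras}

Throughout this section, we work over a field, and algebras and their homomorphisms are unital. For a
coalgebra $\C$, a right comodule $(M,\delta)$ and a left comodule $(V,\varrho)$, we put
$M\Box^\C V:=\ker(\delta\otimes\id-\id\otimes\varrho)$. If $V$ has a finite basis $v_1,\dots,v_d$ and
$\varrho(v_i)=\sum_jc_{ij}\otimes v_j$, we identify $M\Box^\C V$ with the space of rows $(m_1,\dots,m_d)$ such that
\begin{equation}\label{rows}
\delta(m_j)=\sum_i m_i\otimes c_{ij}\,.
\end{equation}
For Hopf algebras, our criterion takes the following form.

\begin{theorem}\label{hopf}
Let $\cH$ be any Hopf algebra, $\A$ a right $\cH$-comodule algebra with invariant subalgebra $\B$, and $V$ a
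finite-dimensional left $\cH$-comodule. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\A\Box^\cH V$ is a finitely generated projective left $\B$-module, and \eqref{pull} is bijective for
every equivariant algebra homomorphism $\A\to\A'$;
\item[(2)] $\A\Box^\cH V$ is a flat left $\B$-module, and \eqref{pull} is bijective for the single homomorphism
$\delta\colon\A\to\A\otimes\cH$, where the target carries the coaction $\id\otimes\Delta$;
\item[(3)] for some $N$, there exist $X\in M_{d\times N}(\A)$ and $Y\in M_{N\times d}(\A)$ such that
$$
XY=1,\qquad \delta(Y_{kj})=\sum_iY_{ki}\otimes c_{ij},\qquad \delta(X_{ik})=\sum_jX_{jk}\otimes S(c_{ij}).
$$
\end{enumerate}
\end{theorem}

We will deduce this from the coalgebraic Theorem~\ref{main}.

\subsection{Frames}

Fix a coalgebra $\C$ with a group-like element~$e$. An \emph{entwined algebra} is an algebra $\A$ with a linear map
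$\psi\colon\C\otimes\A\to\A\otimes\C$, written $\psi(c\otimes a)=a_\alpha\otimes c^\alpha$, such that
\begin{gather*}
\psi(c\otimes aa')=a_\alpha a'_\beta\otimes c^{\alpha\beta},\qquad \psi(c\otimes 1)=1\otimes c,\\
a_\alpha\otimes\Delta(c^\alpha)=a_{\beta\alpha}\otimes c_{(1)}{}^{\alpha}\otimes c_{(2)}{}^{\beta},\qquad
a_\alpha\varepsilon(c^\alpha)=\varepsilon(c)a.
\end{gather*}
A \emph{morphism} is an algebra homomorphism $f$ such that $(f\otimes\id)\circ\psi=\psi'\circ(\id\otimes f)$.
There are two basic examples. A comodule algebra is entwined by $\psi(h\otimes a)=a_{(0)}\otimes ha_{(1)}$, with $e=1$.
An $e$-coaugmented $\C$-Galois extension has its canonical entwining~\cite{bh}. In both cases, every colinear algebra
homomorphism is a morphism. (For the second case, see the first half of the proof of \cite[Lemma~1.4]{hm}, which does
not use the invertibility of~$\psi$.)

An \emph{entwined module} is a right $\A$-module and right $\C$-comodule $M$ such that
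$\delta(ma)=m_{(0)}\psi(m_{(1)}\otimes a)$. We put $M^\co:=\{m\in M\mid\delta(m)=m\otimes e\}$. We will use the
following standard entwined modules~\cite{brz}:
\begin{itemize}
\item $W\otimes\A$ for a right comodule $W$, with $\delta(w\otimes a)=w_{(0)}\otimes\psi(w_{(1)}\otimes a)$;
\item $L\otimes\C$ for a right $\A$-module $L$, with $(l\otimes c)a=l\psi(c\otimes a)$ and $\delta=\id\otimes\Delta$;
\item $\A$ with $\delta(a)=\psi(e\otimes a)$, and likewise the target $\A'$ of any morphism $\A\to\A'$.
\end{itemize}
The space $\B:=\A^\co$ is a subalgebra, and $M^\co$ is a right $\B$-module. For a left comodule~$V$, put
$E:=\A\Box^\C V$. It is a left $\B$-module, and the action of $\A$ gives maps
$$
\theta_M\colon M^\co\otimes_\B E\longrightarrow M\Box^\C V,\qquad
\mu_L\colon L\otimes_\B E\longrightarrow L\otimes V.
$$
For $M=\A'$, the map $\theta_M$ is the left $\B'$-linear map~\eqref{pull}. For $M=\A\otimes\C$, we have
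$M^\co=\A\otimes e$ and $M\Box^\C V\cong\A\otimes V$, and $\theta_M$ becomes~$\mu_\A$.

\begin{definition}\label{frame}
Let $\dim V=d<\infty$. A \emph{frame} for $V$ in $\A$ is a pair of matrices $X\in M_{d\times N}(\A)$ and
$Y\in M_{N\times d}(\A)$ such that $XY=1$, the rows of $Y$ belong to~$E$, and
\begin{equation}\label{cols}
\sum_j\psi(c_{ij}\otimes X_{jk})=X_{ik}\otimes e\quad\text{for all } i,k.
\end{equation}
We call $\A$ \emph{framed} iff every finite-dimensional left comodule admits a frame in~$\A$.
\end{definition}

\begin{theorem}\label{main}
For an entwined algebra $\A$ and a finite-dimensional left comodule~$V$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $V$ admits a frame $(X,Y)$ in $\A$;
\item[(2)] $\theta_M$ is bijective for every entwined module $M$;
\item[(3)] $E$ is a flat left $\B$-module and $\mu_\A$ is bijective.
\end{enumerate}
If they hold, then $p:=YX$ is an idempotent in $M_N(\B)$ and $E\cong\B^Np$. Moreover, for every morphism
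$f\colon\A\to\A'$, we have
$$
\B'\otimes_\B(\A\Box^\C V)\cong\A'\Box^\C V\cong\B'^Nf(p),
$$
so that $f_*[\A\Box^\C V]=[\A'\Box^\C V]$ in $K_0(\B')$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). For a row $m\in M\Box^\C V$, formulas \eqref{rows} and \eqref{cols} give
$$
\delta\big((mX)_k\big)=\sum_{i,j}m_i\,\psi(c_{ij}\otimes X_{jk})=(mX)_k\otimes e.
$$
Thus $mX$ has entries in $M^\co$. Denote the rows of $Y$ by $Y_k$, and put
$\lambda(m):=\sum_k(mX)_k\otimes Y_k$. Then $\theta_M(\lambda(m))=mXY=m$. Conversely, let $n\in M^\co$ and $\eta\in E$.
Since the entries of $\eta X$ lie in~$\B$, we obtain
$$
\lambda(n\eta)=\sum_kn(\eta X)_k\otimes Y_k=n\otimes\eta XY=n\otimes\eta.
$$
Hence $\lambda$ is the inverse of $\theta_M$. Note also that $p$ has entries in $\B$, that $p^2=p$, and that
$\eta\mapsto\eta X$ and $b\mapsto bY$ are mutually inverse isomorphisms between $E$ and $\B^Np$.

(2)$\Rightarrow$(1). The dual space $V^*$ is a right comodule via $v^j\mapsto\sum_iv^i\otimes c_{ij}$, where
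$\{v^i\}_i$ is the dual basis. Take $M=V^*\otimes\A$. The row $(v^j\otimes1)_j$ lies in $M\Box^\C V$, so it equals
$\sum_{k=1}^Nn_kY_k$ for some $n_k\in M^\co$ and $Y_k\in E$. Write $n_k=\sum_iv^i\otimes X_{ik}$. Then the
invariance of the $n_k$ is precisely \eqref{cols}, and the equality of the two rows is precisely $XY=1$.

(1)$\Rightarrow$(3). We have seen that $E$ is projective. The map $\mu_\A$ is bijective by (2) applied to
$M=\A\otimes\C$.

(3)$\Rightarrow$(2). Since $\mu_L=\id_L\otimes_\A\mu_\A$, the map $\mu_L$ is bijective for every right
$\A$-module~$L$. By definition, $M^\co$ is the equalizer of the two right $\B$-linear maps
$\delta,\iota\colon M\to M\otimes\C$, where $\iota(m):=m\otimes e$. By flatness, $M^\co\otimes_\B E$ is the equalizer of
$\delta\otimes\id_E$ and $\iota\otimes\id_E$. Now,
$$
\mu_{M\otimes\C}\circ(\delta\otimes\id_E)=(\delta\otimes\id_V)\circ\mu_M,\qquad
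\mu_{M\otimes\C}\circ(\iota\otimes\id_E)=(\id_M\otimes\varrho)\circ\mu_M.
$$
The first equality holds because $\delta$ is $\A$-linear. The second one follows from
$(m\otimes e)a=m\delta(a)$ and~\eqref{rows}. Therefore, $\mu_M$ maps this equalizer bijectively onto $M\Box^\C V$.

The remaining claims follow by taking $M=\A'$ in~(2).
\end{proof}

\subsection{Principal extensions and infinite-dimensional fibers}

A principal $\C$-extension has a bijective canonical entwining, so that it carries the left coaction
$a\mapsto\psi^{-1}(a\otimes e)$. By \cite[Lemmas 2.2 and 2.3]{chg}, it admits a strong connection. This is a
bicolinear map $\ell\colon\C\to\A\otimes\A$ whose composition with the multiplication is $c\mapsto\varepsilon(c)1$.

\begin{corollary}\label{allV}
If $\A$ is framed, then \eqref{pull} is bijective for every morphism $\A\to\A'$ and every left comodule~$V$.
Every principal $\C$-extension is framed.
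\end{corollary}
\begin{proof}
A comodule is the directed union of its finite-dimensional subcomodules, and both sides of \eqref{pull} commute with
directed colimits in~$V$. This proves the first claim.

Now let $\A$ be principal and $\dim V=d$. Denote by $F$ the space of columns $\xi\in\A^d$ such that
$\psi^{-1}(\xi_i\otimes e)=\sum_jc_{ij}\otimes\xi_j$. This condition is~\eqref{cols}. View the matrix
$(\ell(c_{ij}))_{i,j}$ as an element of $\A^d\otimes\A^d$. By the left colinearity of $\ell$, it lies in
$F\otimes\A^d$, and by the right colinearity, it lies in $\A^d\otimes E$. Hence it lies in $F\otimes E$, that is,
$\ell(c_{ij})=\sum_kX_{ik}\otimes Y_{kj}$ with the columns of $X$ in $F$ and the rows of $Y$ in~$E$. Multiplying the two
legs, we get $(XY)_{ij}=\varepsilon(c_{ij})1$, so that $XY=1$.
\end{proof}

\subsection{Comodule algebras}

\begin{proof}[Proof of Theorem~\ref{hopf}]
The matrix $(S(c_{ij}))$ is the inverse of $(c_{ij})$, so that condition (3) says exactly that $(X,Y)$ is a frame.
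Thus (3)$\Rightarrow$(1) follows from Theorem~\ref{main}, and (1)$\Rightarrow$(2) is clear. For
$\delta\colon\A\to\A\otimes\cH$, the map \eqref{pull} is $\mu_\A$. Hence (2) is condition (3) of Theorem~\ref{main},
which yields a frame.
\end{proof}

Together with Theorem~\ref{main} and Corollary~\ref{allV}, this proves Theorem~0.1. The next two examples, both over
$\CC$, compare the class of framed algebras with the familiar ones.

\begin{example}[Framed but not principal]\label{sl2}
Let the group $G$ of upper unitriangular matrices act on $SL_2$ by right translations, and let $\A=\cO(SL_2)$. By the
Jordan normal form, every finite-dimensional algebraic representation of $G$ extends to a representation
$Y\colon SL_2\to GL_d$. Then $(Y^{-1},Y)$ is a frame. On the other hand, $\B=\CC[a,c]$ is generated by the entries of the
first column, and $a\A+c\A=\A$. Hence $\A$ is not faithfully flat over~$\B$, so it is not principal.
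\end{example}

\begin{example}[Flat and Galois but not framed]\label{sl3}
Write $p,q,r$ for the columns of a matrix in $SL_3$, and let $(\lambda,\mu)\in G=\CC^2$ act by
$r\mapsto r+\lambda p+\mu q$. Take $\A=\cO(SL_3)$ and $\A'=\A/(p_3)$. The two varieties are $G$-torsors over the sets of
linearly independent pairs $(p,q)$ in $\CC^6$ and in $\{p_3=0\}\cong\CC^5$, respectively. These sets are open, with
complements of codimension two. Hence $\B=\CC[p,q]$ and $\B'=\B/(p_3)$, and both extensions are flat and Hopf--Galois.

Let $V$ be given by $(\lambda,\mu)\mapsto\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$. As the matrix
$(p,q,r)$ is invertible, the formula $\xi\mapsto(\xi\cdot q,\,\xi\cdot r)$ identifies $\A\Box V$ with
$\{\xi\in\B^3\mid\xi\cdot p=0\}$, and likewise for~$\A'$. By the exactness of the Koszul complex,
$\A\Box V\cong\B^3/\B p$. Therefore, $\B'\otimes_\B(\A\Box V)\cong\B'^3/\B'(p_1,p_2,0)$ cannot be generated by two elements.
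However, $\A'\Box V$ is free with the basis $(p_2,-p_1,0)$, $(0,0,1)$. Thus the two sides of \eqref{pull} are \emph{not}
isomorphic.
\end{example}

\section{Trivializing iterated joins of compact quantum groups}

From now on, *-homomorphisms are unital and tensor products of C*-algebras are minimal. Let $(H,\Delta)$ be a compact
quantum group acting on a unital C*-algebra $A$ via an injective coaction $\delta\colon A\to A\otimes H$. The
\emph{equivariant join} \cite{dhh,bdh} is
$$
A\circledast H:=\{f\in C([0,1],A\otimes H)\mid f(0)\in\CC\otimes H,\ f(1)\in\delta(A)\},
$$
with the coaction $\id\otimes\Delta$. It is functorial with respect to equivariant *-homomorphisms. We put $A_0:=H$ and
$A_n:=A_{n-1}\circledast H$. The actions on the $A_n$ are free~\cite{bdch}. Following \cite{bdh}, we call $A$
\emph{trivializable} iff there is an equivariant *-homomorphism $H\to A$. We write $\cO(H)$ for the dense Hopf
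*-subalgebra of~$H$, and $\cP_H(A):=\delta^{-1}(A\otimes_{\mathrm{alg}}\cO(H))$ for the Peter--Weyl subalgebra.

\begin{lemma}\label{red}
For any $n\geq1$, the join $A_n$ is trivializable if and only if $A_1$ is. In this case,
$\cP_H(A_n)\Box^{\cO(H)}V$ is a free module over the fixed-point subalgebra $B_n$ for every comodule~$V$.
\end{lemma}
\begin{proof}
The map $f\mapsto\delta^{-1}(f(1))$ is an equivariant *-homomorphism $A\circledast H\to A$. Hence there is an equivariant
map $A_n\to A_1$, which proves one implication. Conversely, equivariant maps $H\to A_1$ and $H\to A_n$ give
$H\to H\circledast H\to A_n\circledast H=A_{n+1}$, and we conclude by induction. Finally, $\cO(H)$ is framed via $Y=(c_{ij})$
and $X=Y^{-1}$. Applying Corollary~\ref{allV} to $\cO(H)\to\cP_H(A_n)$, we obtain
$\cP_H(A_n)\Box^{\cO(H)}V\cong B_n\otimes_{\mathrm{alg}}V$.
\end{proof}

\subsection{Non-trivial joins of compact matrix quantum groups}

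Assume that $H$ is generated by the entries of a unitary representation $u\in M_d(H)$. Maps defined on $H$ will be applied
to $u$ entrywise. Recall that, if $H$ admits a character, then its characters form a compact group $K$ under convolution,
and the neutral element is the counit $\varepsilon$ \cite[Section~2.1]{dhn}. The next lemma imitates the classical
construction of a one-parameter subgroup from elements tending to the identity.

\begin{lemma}\label{gap}
If $K=\{\varepsilon\}$, then there is $c>0$ such that every *-homomorphism $\pi$ from $H$ to a unital C*-algebra with
$\|\pi(u)-1\|<c$ satisfies $\pi(u)=1$.
\end{lemma}
\begin{proof}
Suppose that $0<c_n:=\|\pi_n(u)-1\|\to0$. Some entry of $\pi_n(u)-1$ has norm at least $c_n/d$. Hence there is a state
$\omega_n$ on $H$, factoring through $\pi_n$, such that the scalar matrix $T_n:=\omega_n(u)-1$ satisfies
$c_n/(2d)\leq\|T_n\|\leq c_n$. Furthermore,
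$$
\|T_n+T_n^*\|=\big\|\omega_n\big((u-1)^*(u-1)\big)\big\|\leq c_n^2.
$$
Passing to a subsequence, we can assume that $T_n/c_n$ converges to a skew-adjoint matrix $T$ with $0<\|T\|\leq1$.

Put $k_n:=\lfloor1/c_n\rfloor$, and let $\omega$ be a weak* cluster point of the convolution powers $\omega_n^{*k_n}$. Then
$\omega$ is a state, and
$$
\omega(u)=\lim_n(1+T_n)^{k_n}=e^T.
$$
Since both $u$ and $e^T$ are unitary, $\sum_i\omega(u_{ij}^*u_{ij})=1=\sum_i|\omega(u_{ij})|^2$ for all $j$. The
Cauchy--Schwarz inequality forces $\omega(u_{ij}^*u_{ij})=|\omega(u_{ij})|^2$, and likewise
$\omega(u_{ij}u_{ij}^*)=|\omega(u_{ij})|^2$. Thus the generators $u_{ij}$ lie in the multiplicative domain of $\omega$, so that
$\omega$ is a character. As $e^T\neq1$, this contradicts $K=\{\varepsilon\}$.
\end{proof}

\begin{theorem}\label{matrix}
Let a compact matrix quantum group $(H,\Delta)$ act on a unital C*-algebra $A$ admitting a character. If there is an
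equivariant *-homomorphism $\phi\colon H\to A\circledast H$, then $H=\CC$.
\end{theorem}
\begin{proof}
Let $\alpha$ be a character of $A$. Composing $\phi$ with $A\circledast H\to A$ and with $\alpha$, we obtain a character of~$H$,
so that $K$ is a compact group. The map $(\alpha\otimes\id)\circ\delta\colon A\to H$ is equivariant, so by the functoriality of
the join we can assume that $A=H$.

Define a point-norm continuous path of endomorphisms of $H$ by $\gamma_t(h):=(\id\otimes\varepsilon)(\phi(h)(t))$. Then $\gamma_0$
takes scalar values. Moreover, $\phi(\cdot)(1)=\Delta\circ\gamma_1$ and $\gamma_1$ is equivariant, whence
$$
\gamma_1=(\varepsilon\otimes\id)\circ\Delta\circ\gamma_1=\big((\varepsilon\circ\gamma_1)\otimes\id\big)\circ\Delta.
$$
Therefore, $(t,\chi)\mapsto\chi\circ\gamma_t$ is a homotopy from a constant map $K\to K$ to the translation by
$\varepsilon\circ\gamma_1$, and $K$ is contractible. But $\chi\mapsto\chi(u)$ embeds $K$ as a closed subgroup of $U(d)$, so that $K$
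is a closed manifold. Hence $K=\{\varepsilon\}$, which implies $\gamma_0=\varepsilon(\cdot)1$ and $\gamma_1=\id$.

The continuous function $t\mapsto\|\gamma_t(u)-1\|$ vanishes at $0$, and by Lemma~\ref{gap} it takes no values in $(0,c)$. Thus it
vanishes at $1$ as well. This means that $u=1$, so that $H=\CC$.
\end{proof}

\begin{corollary}
If a non-trivial compact matrix quantum group admits a character, then none of its joins $A_n$, $n\geq1$, is trivializable.
In particular, this applies to the full C*-algebra of every non-trivial finitely generated group.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{matrix} for $A=H$ with Lemma~\ref{red}.
\end{proof}

\subsection{Absorbing unitaries by conjugation}

Let $\Gamma$ be a discrete group and $\tau$ the canonical trace on $C^*_r(\Gamma)$. For a subgroup $\Lambda$, we regard
$C^*_r(\Lambda)$ as a subalgebra of $C^*_r(\Gamma)$, and denote its unitary group by $U(\Lambda)$. We say that $s\in\Gamma$ is
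\emph{free from} $\Lambda$ iff $s$ has infinite order and $\langle\Lambda,s\rangle=\Lambda*\langle s\rangle$. We start with a variant of
Powers' averaging estimate~\cite{pow}.

\begin{lemma}\label{powers}
Let $s$ be free from $\Lambda$, let $a\in U(\Lambda)$, and put $z:=as$. If $h\in C^*_r(\Lambda)$ and $\tau(h)=0$, then
$$
\Big\|\sum_{k=1}^nz^khz^{-k}\Big\|\leq2\sqrt n\,\|h\|.
$$
\end{lemma}
\begin{proof}
Let $R_+$ and $R_-$ be the sets of reduced words in $\Lambda*\langle s\rangle$ beginning with a positive and a negative power
of~$s$, respectively, and let $L_\pm:=\ell^2(R_\pm)$. Then
$$
\ell^2(\Lambda*\langle s\rangle)=\ell^2(\Lambda)\otimes\big(\CC\delta_1\oplus L_+\oplus L_-\big),
$$
where $C^*_r(\Lambda)$ acts on the first factor. Let $W$ be the orthogonal complement of $\CC\delta_1\oplus aL_+\oplus L_-$, and
let $P$ be the projection onto~$W$. Since $\tau(h)=\tau(a^*ha)=0$, we have $(1-P)h(1-P)=0$, that is, $h=Ph+(1-P)hP$.

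Next, $s(L_-^\perp)=L_+$, so that $z(L_-^\perp)=aL_+\subseteq L_-^\perp$. As $W\subseteq L_-^\perp$, we get
$z^kW\subseteq aL_+\perp W$ for all $k\geq1$. Hence the projections $z^kPz^{-k}$ are mutually orthogonal. Consequently, the
operators $z^kPhz^{-k}$ have mutually orthogonal ranges, and so do the adjoints of the operators $z^k(1-P)hPz^{-k}$. Each of
the two corresponding sums has norm at most $\sqrt n\,\|h\|$.
\end{proof}

Scalar factors will play no role, so we compare unitaries using the bi-invariant pseudometric
$$
D(x,y):=\min_{|\lambda|=1}\|x-\lambda y\|.
$$

\begin{lemma}\label{absorb}
Let $s$ be free from $\Lambda$, let $Z\subseteq\{0,1\}$, and let $u\colon[0,1]\to U(\Lambda)$ be a path that is homotopic relative to
$Z$ to the constant path~$1$. Then, for any $\epsilon>0$, there is a path $v\colon[0,1]\to U(\Lambda*\langle s\rangle)$ such that $v=1$
on $Z$ and
$$
D\big(v(t)sv(t)^*,\,u(t)s\big)<\epsilon\quad\text{for all }t\in[0,1].
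$$
\end{lemma}
\begin{proof}
We work in the C*-algebra $C([0,1],C^*_r(\Lambda*\langle s\rangle))$. Subdividing the homotopy and taking logarithms, we can write
$u=e^{ih_l}\cdots e^{ih_1}$, where the $h_j\in C([0,1],C^*_r(\Lambda))$ are self-adjoint and vanish on~$Z$. Replacing $h_j$ by
$h_j-\tau(h_j)$ changes $u$ only by a scalar function, so we can assume that $\tau(h_j(t))=0$ for all $j$ and~$t$.

Fix $n\geq1$. For $r\in[j-1,j]$, put
$$
z_r:=e^{i(r-j+1)h_j}e^{ih_{j-1}}\cdots e^{ih_1}s,\qquad
y_r:=\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)z_r^kh_jz_r^{-k}.
$$
Then $z_0=s$, $z_l=us$, and $\frac{d}{dr}z_r=ih_jz_r$. The element $y_r$ is self-adjoint, vanishes on $Z$, depends piecewise
continuously on~$r$, and satisfies
$$
h_j-y_r+z_ry_rz_r^{-1}=\frac1n\sum_{k=1}^nz_r^kh_jz_r^{-k}.
$$
By Lemma~\ref{powers}, applied at each $t$, the right-hand side has norm at most $2\|h_j\|/\sqrt n$.

Let $v_r$ be the solution of $\frac{d}{dr}v_r=iy_rv_r$ with $v_0=1$. It is unitary, it equals $1$ on~$Z$, and
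$$
\frac{d}{dr}(v_r^*z_rv_r)=iv_r^*\big(h_j-y_r+z_ry_rz_r^{-1}\big)z_rv_r.
$$
Integrating over $[0,l]$, we obtain $\|v_l^*usv_l-s\|\leq2n^{-1/2}\sum_j\|h_j\|$. It remains to take $v:=v_l$ for a
sufficiently large~$n$.
\end{proof}

\subsection{A compact quantum group with trivial joins}

Put $[a,b]:=aba^{-1}b^{-1}$ and $w(a,b,c,d):=[a,b][c,d]$. Consider all sequences $\sigma=(m,i_1,\dots,i_k)$, where $m\geq1$,
$k\geq0$ and $i_1,\dots,i_k\in\{1,2,3,4\}$. We write $|\sigma|:=k$, and denote by $\sigma i$ the sequence $\sigma$ followed by~$i$.

\begin{definition}
Let $\Gamma$ be the group with generators $x_\sigma$ and relations
\begin{equation}\label{rel}
x_\sigma=w(x_{\sigma1},x_{\sigma2},x_{\sigma3},x_{\sigma4}).
\end{equation}
Let $\Gamma_m$ be the subgroup generated by the $x_\sigma$ such that the first entry of $\sigma$ is at most~$m$.
\end{definition}

Thus $\Gamma$ is the free product of countably many copies of the well-known fundamental group of an infinite grope of genus two.
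Let $F_k$ be the free group on the $x_\sigma$ with $|\sigma|=k$. The map $F_k\to F_{k+1}$ given by \eqref{rel} is a free product of
injective homomorphisms, so it is injective. Hence $\Gamma=\bigcup_kF_k$ is non-trivial and torsion-free. Note also that
$x_{(m+1)}$ is free from~$\Gamma_m$.

The reduced C*-algebra of a free group of rank at least two has stable rank one~\cite{dhr}. In a unital C*-algebra of stable rank
one, a unitary of trivial $K_1$-class is connected to~$1$ \cite[Theorem~2.10]{rie}. Therefore, as in \cite[Section~3]{cp2}:
\begin{equation}\label{conn}
x_\sigma\text{ is connected to }1\text{ in }U(\langle x_{\sigma1},x_{\sigma2},x_{\sigma3},x_{\sigma4}\rangle).
\end{equation}

Until the end of the proof of Lemma~\ref{lift}, every path and every homotopy of unitaries is required to take values in some
$U(\Gamma_m)$, where $m$ may depend on the path or homotopy. We denote concatenation by $\star$, reversal by a bar, and homotopy
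relative to the endpoints by~$\simeq$. Products and commutators of paths are taken pointwise.

\begin{definition}
A path $\gamma$ from $x_\sigma$ to $1$ is \emph{admissible} iff $\gamma\simeq w(\rho_1,\rho_2,\rho_3,\rho_4)$ for some paths $\rho_i$ from
$x_{\sigma i}$ to~$1$.
\end{definition}

Admissible paths exist by~\eqref{conn}. Moreover, the homotopy class of $w(\rho_1,\dots,\rho_4)$ does not depend on the~$\rho_i$.
Indeed, up to homotopy, any other choice is obtained by appending four loops based at~$1$. These loops can be traversed one at a
time, and $w$ equals $1$ whenever three of its arguments equal~$1$.

\begin{lemma}\label{lift}
Let $\gamma$ be an admissible path from $x_\sigma$ to $1$, and let $\epsilon>0$. Then there are admissible paths $\gamma_i$ from
$x_{\sigma i}$ to $1$ such that
$$
D\big(w(\gamma_1(t),\dots,\gamma_4(t)),\,\gamma(t)\big)<3\epsilon\quad\text{for all }t\in[0,1].
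$$
\end{lemma}
\begin{proof}
Write $g:=x_\sigma$ and $(a,b,c,d):=(x_{\sigma1},\dots,x_{\sigma4})$. The idea is to contract $a$ and $b$ while the second commutator
keeps the value of $w$ almost constant, and then to use the vacated first commutator to follow~$\gamma$. All distances below are
measured by~$D$.

\emph{Step 1.} Let $\Lambda$ be generated by the eight elements $x_{\sigma1i}$ and $x_{\sigma2i}$. The element $s:=[c,d]$ is a non-trivial
word in other free generators of $F_{|\sigma|+2}$, so it is free from~$\Lambda$. By \eqref{conn}, there are paths $\alpha$ and $\beta$ in
$U(\Lambda)$ from $a$ and $b$ to~$1$. The path $u:=[\alpha,\beta]^{-1}[a,b]$ starts at~$1$, so it is null-homotopic relative to $Z=\{0\}$.
Let $v$ be given by Lemma~\ref{absorb}, and put
$$
\Pi_1:=(\alpha,\ \beta,\ vcv^*,\ vdv^*).
$$
This path joins $(a,b,c,d)$ to a point $(1,1,c',d')$. Furthermore, $w(\Pi_1)=[\alpha,\beta]vsv^*$ stays within $\epsilon$ of
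$[\alpha,\beta]us=g$.

\emph{Step 2.} The unitaries $c'$ and $d'$ are conjugate to $c$ and $d$, so there are paths $\kappa$ and $\nu$ from $c'$ and $d'$ to~$1$.
The path $\Pi_1\star(1,1,\kappa,\nu)$ joins $(a,b,c,d)$ to $(1,1,1,1)$. Since $\gamma$ is admissible, it follows that
$\gamma\simeq w(\Pi_1)\star[\kappa,\nu]$. Hence
$$
\eta:=\overline{w(\Pi_1)}\star\gamma\simeq[\kappa,\nu],
$$
so that $u':=\eta\,[\kappa,\nu]^{-1}$ is a loop based at $1$ that is null-homotopic in some $U(\Gamma_m)$.

Apply Lemma~\ref{absorb} to $u'$, with $\Lambda=\Gamma_m$, $s':=x_{(m+1)}$ and $Z=\{0,1\}$. We obtain a loop $v'$ based at $1$ such that
$[v',s']$ stays within $\epsilon$ of~$u'$. Choose a path $\rho$ from $s'$ to~$1$, and put
$$
\Pi_2:=(1,\ \overline\rho,\ c',\ d')\star(v',\ s',\ \kappa,\ \nu)\star(1,\ \rho,\ 1,\ 1).
$$
This path joins $(1,1,c',d')$ to $(1,1,1,1)$. On its first piece, $w$ equals $[c',d']$, which is within $\epsilon$ of~$g$. On the second
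piece, $w=[v',s'][\kappa,\nu]$ stays within $\epsilon$ of~$\eta$. On the third piece, $w=1$.

\emph{Step 3.} Each component of $\Pi_1\star\Pi_2$ can be made admissible by appending a loop based at~$1$. We append these four loops one
at a time, so that $w=1$ along them. Call the resulting path~$\Pi$.

By construction, $\Pi$ consists of three consecutive parts. On the first one, which ends where $\eta$ starts to follow $\gamma$, the value of
$w$ stays within $2\epsilon$ of $g=\gamma(0)$. On the second one, it follows $\gamma$ to within~$\epsilon$. On the third one, it equals
$1=\gamma(1)$. Parametrize $\Pi$ so that the first and the third part occupy very short time intervals, and $\gamma$ is traversed affinely in
between. By the uniform continuity of $\gamma$, the four components of $\Pi$ are then as required.
\end{proof}

We now pass from approximate to exact solutions of \eqref{rel}, in the manner of an approximate intertwining.

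\begin{theorem}\label{contr}
Let $H=C^*_r(\Gamma)$ with $\Delta(g)=g\otimes g$. There is a homomorphism $R$ from $\Gamma$ to the unitary group of $C([0,1],H)$ such that
$R(g)(0)=1$ and $R(g)(1)=g$ for all $g\in\Gamma$. The formula $g\mapsto R(g)\otimes g$ defines an equivariant *-homomorphism
$H\to H\circledast H$.
\end{theorem}
\begin{proof}
Choose admissible paths $\gamma_\sigma$ from $x_\sigma$ to $1$ for $|\sigma|=0$. Using Lemma~\ref{lift} recursively, choose admissible paths
$\gamma_\sigma$ for all $\sigma$ so that
$$
\sup_tD\big(w(\gamma_{\sigma1}(t),\dots,\gamma_{\sigma4}(t)),\,\gamma_\sigma(t)\big)\leq16^{-|\sigma|}.
$$
Put $\gamma^0_\sigma:=\gamma_\sigma$ and $\gamma_\sigma^{j+1}:=w(\gamma^j_{\sigma1},\dots,\gamma^j_{\sigma4})$. Each $\gamma^j_\sigma$ is a path from
$x_\sigma$ to~$1$. The word $w$ has eight letters, and its value does not change when its arguments are multiplied by scalars of modulus one.
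Hence, for any unitaries $y_i$ and $y_i'$,
$$
\|w(y_1,\dots,y_4)-w(y'_1,\dots,y'_4)\|\leq8\max_iD(y_i,y'_i).
$$
By induction on $j\geq1$, we infer that
$$
\sup_t\|\gamma_\sigma^{j+1}(t)-\gamma_\sigma^j(t)\|\leq8^j\,16^{-|\sigma|-j}\leq2^{-j}.
$$
Thus $\gamma^j_\sigma$ converges uniformly to a path $\gamma^\infty_\sigma$ of unitaries in $H$ from $x_\sigma$ to $1$, and
$\gamma^\infty_\sigma=w(\gamma^\infty_{\sigma1},\dots,\gamma^\infty_{\sigma4})$. Consequently, $R(x_\sigma)(t):=\gamma^\infty_\sigma(1-t)$ defines the
desired homomorphism.

By Fell's absorption principle, the tensor product of any unitary representation with the regular representation is equivalent to a multiple
of the latter. Therefore, $g\mapsto R(g)\otimes g$ extends to a *-homomorphism $\phi\colon H\to C([0,1],H)\otimes H$. Since
$\phi(g)(0)=1\otimes g$ and $\phi(g)(1)=\Delta(g)$, its image lies in $H\circledast H$. Finally,
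$(\id\otimes\Delta)(\phi(g))=\phi(g)\otimes g$, so that $\phi$ is equivariant.
\end{proof}

Combining Theorem~\ref{contr} with Lemma~\ref{red} and with the maps $A_m\to A_0$ from its proof, we arrive at the following statement, which
completes the proof of Theorem~0.2.

\begin{corollary}
For $H=C^*_r(\Gamma)$, every iterated join $A_n$ is trivializable, and every module associated with it is free. Moreover, there are equivariant
*-homomorphisms $A_m\to A_n$ for \emph{all} $m,n\geq0$.
\end{corollary}

Thus the Borsuk--Ulam theorem fails for the Milnor bundles of this quantum group in every dimension. In particular, the local-triviality
dimension of each $A_n$ is zero, which gives a negative answer to the question in \cite[Section~3]{cp2} whether it always equals~$n$.

\end{document}
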